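\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Color Symmetry Breaking in Finite Dimension]{Spontaneous Breaking of Color Symmetry in a Finite-Range Potts Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Potts spin glass with centered couplings is invariant under permutations of its $D$ colors. When $D$ is large, the mean-field model is known to break this invariance.

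We prove that symmetry breaking also occurs at finite range, in every dimension $d\geq 2$. The spins live on $\Z^d\times\{1,\dots,N\}$, where $N$ is large but fixed. Each fiber carries a mean-field Potts spin glass, and neighboring fibers interact weakly. All couplings are independent centered Gaussians. They can be taken identically distributed on the edges of a Cayley graph. For large $D$ and for an interval of inverse temperatures of order $\log D$, the model has long-range color order and at least $D$ Gibbs measures. To leading order, this interval starts where a macroscopic color first appears.

The proof is a Peierls argument that uses neither correlation inequalities nor mixing. The surface tension is obtained by integrating by parts twice, once inside a fiber and once across a contour.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preamble}

We write $[n]=\{1,\dots,n\}$. The mean-field Potts spin glass with $D$ colors and $N$ spins has energy
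\begin{equation}\label{e.H}
H_N(\sigma)=\frac1{\sqrt N}\sum_{1\leq i<j\leq N}g_{ij}\1_{\{\sigma_i=\sigma_j\}},\qquad \sigma\in[D]^N,
\end{equation}
where the $g_{ij}$ are independent standard Gaussians. At inverse temperature $\beta>0$, its Gibbs measure is $G_N(\sigma)\propto e^{\beta H_N(\sigma)}$. Its limit free energy was computed by Panchenko \cite{PanPotts}.

Nothing in \eqref{e.H} distinguishes the colors, and the couplings have no ferromagnetic bias. One may therefore ask whether the system remains color-symmetric. It does if it is constrained to be balanced \cite{BS}, or if a self-overlap correction is added \cite{Chen}. Issa \cite{Issa} extended the second statement to convex permutation-invariant models. Without constraint or correction, the symmetry is preserved at high temperature \cite{Kim}, but Mourrat \cite{Mourrat} proved that it is broken at some temperatures when $D\geq58$. The disorder alone then creates a ferromagnet, as anticipated in the physics literature \cite{ES,DPR}.

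We show that this phenomenon survives in finite dimension. Let $d\geq2$ and let $\Lambda\subseteq\Z^d$ be a finite cube, with set of nearest-neighbor edges $E(\Lambda)$. Each $x\in\Lambda$ carries a \emph{block} $\sigma^x\in[D]^N$. Given a symmetric matrix $\Delta\in[0,1]^{N\times N}$, we set
\begin{equation}\label{e.model}
\begin{split}
H_\Lambda(\sigma)&=\sum_{x\in\Lambda}H^x(\sigma^x)+\sum_{xy\in E(\Lambda)}K^{xy}(\sigma),\\
K^{xy}(\sigma)&=\frac1{\sqrt N}\sum_{i,j=1}^N\sqrt{\Delta_{ij}}\,g^{xy}_{ij}\1_{\{\sigma^x_i=\sigma^y_j\}}.
\end{split}
\end{equation}
The $H^x$ are copies of $H_N$, the $g^{xy}_{ij}$ are standard Gaussians, and all these objects are independent. We denote by $\langle\cdot\rangle_\Lambda$ the average under the probability measure proportional to $e^{\beta H_\Lambda}$.

The matrix $\Delta$ depends on $N$. We say that it has \emph{density} $\gamma\in(0,1]$ if, as $N\to+\infty$,
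\begin{equation}\label{e.density}
\max_{A,B\subseteq[N]}\Big|\sum_{i\in A,\,j\in B}\Delta_{ij}-\gamma|A||B|\Big|=o(N^2).
\end{equation}
The simplest example is $\Delta_{ij}=\gamma$. Another is $\Delta_{ij}=\1_{\{i-j\in S\}}$, where $S\subseteq\Z/N\Z$ is symmetric, has $(\gamma+o(1))N$ elements, and has nontrivial Fourier coefficients of size $o(N)$. A random choice provides such sets. In this second example, \eqref{e.model} is the Potts spin glass with i.i.d.\ centered Gaussian couplings on a Cayley graph of $\Z^d\times\Z/N\Z$.

\subsection{Main results}

Let $\rho_a(\sigma)$ be the fraction of the coordinates of $\sigma\in[D]^N$ that have color $a$. The \emph{label} $\ell(\sigma)$ is the most frequent color, ties being broken in favor of the color that appears first. Permuting the colors permutes the label accordingly.

The relevant temperatures are of the form $\theta/\log D$. The critical value $\theta_*\in(0,1]$ is defined in \eqref{e.theta}. Informally, it is the largest energy per spin that a single macroscopic color class can have.

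\begin{theorem}\label{t.main}
There are absolute constants $\alpha>0$ and $\eta\in(0,\theta_*)$ such that the following holds. Let $d\geq2$ and let $\theta>\theta_*-\eta$ with $\theta\neq\theta_*$. Let $D\geq D_0(\theta)$ and $\beta=(\log D)/\theta$, and let $\Delta$ have density $\gamma\leq\gamma_0(d,D,\theta)$. Then there are $c>0$ and $N_0$ such that for every $N\geq N_0$, every cube $\Lambda$ and all $x,y\in\Lambda$:
\begin{enumerate}
\item If $\theta>\theta_*$, then
\[
\E\big\langle\1\{\rho_a(\sigma^x)\leq 10/D\text{ for every }a\}\big\rangle_\Lambda\geq1-e^{-cN}.
\]
\item If $\theta<\theta_*$, then
\[
\E\big\langle\1\{\rho_a(\sigma^x)\geq\alpha\text{ and }\rho_a(\sigma^y)\geq\alpha\text{ for some }a\}\big\rangle_\Lambda\geq1-e^{-cN}.
\]
In this case the model on $\Z^d$ almost surely has at least $D$ Gibbs measures that are not invariant under permutations of the colors.
\end{enumerate}
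\end{theorem}

The essential point is that $N_0$ does not depend on $\Lambda$, $x$ or $y$. In case (2), for a fixed large $N$, two spins picked at random in the blocks $x$ and $y$ have the same color with probability at least $\alpha^2/2$, however far apart the blocks are. For independent blocks this probability would be $1/D$. The proof gives a constant $D_0(\theta)$ that is locally bounded in $\theta$, so each large $D$ comes with a whole interval of ordered temperatures.

Part (2) follows from a criterion that involves only the mean-field model and applies to any $D$ and $\beta$. Given $\alpha,\delta,\varepsilon\in(0,1]$, we say that $\sigma\in[D]^N$ is \emph{ordered} when
\begin{equation}\label{e.ordered}
\rho_{\ell(\sigma)}(\sigma)\geq\alpha,\qquad\max_{b\neq\ell(\sigma)}\rho_b(\sigma)\leq\delta,\qquad H_N(\sigma)\geq\varepsilon N.
\end{equation}
For the block at $x$, the last condition refers to $H^x$.

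\begin{theorem}\label{t.criterion}
Let $d,D\geq2$ and $\beta>0$. Assume that
\begin{equation}\label{e.criterion}
\delta\leq\min\Big\{\frac\alpha2,\frac{\alpha\varepsilon}{10\beta}\Big\},
\end{equation}
and that $\E\,G_N(\sigma\text{ is not ordered})\leq e^{-c_0N}$ for some $c_0>0$ and all large $N$. Then there is $\gamma_0>0$ such that, if $\Delta$ has density $\gamma\leq\gamma_0$, there are $c>0$ and $N_0$ with the following property. For every $N\geq N_0$, every cube $\Lambda$ and all $x,y\in\Lambda$,
\begin{equation}\label{e.lro}
\E\big\langle\1\{\sigma^x,\sigma^y\text{ are ordered and }\ell(\sigma^x)=\ell(\sigma^y)\}\big\rangle_\Lambda\geq1-e^{-cN}.
\end{equation}
Moreover, the model on $\Z^d$ almost surely has at least $D$ Gibbs measures that are not invariant under permutations of the colors.
\end{theorem}

These results have clear limits. We do not reach the nearest-neighbor model on $\Z^d$, nor its translation-invariant Kac version, because the weakness of the coupling between blocks is used in an essential way. Theorem~\ref{t.main} does not extend to zero temperature, where several macroscopic colors may coexist in one block. Finally, the order we obtain is ferromagnetic, and we make no claim about replica symmetry breaking.

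\subsection{Motivations}

The paper \cite{Issa} is concerned with two questions: what the free energy of a nonconvex mean-field model is, and whether a spin glass keeps the permutation invariance of its definition. The first has since been answered by Chen, Issa and Mourrat \cite{CIM} for centered Ising spins, and by Chen, Ho and Issa \cite{CHI} for general bounded spins, building on \cite{Ho}. We pursue the second, for systems that have a geometry.

For the short-range Potts glass this question has mainly been studied numerically. Ferromagnetic correlations are observed with centered couplings, and simulations often add an antiferromagnetic bias to suppress them \cite{LKY}. With few colors, on the other hand, no ferromagnetic transition is seen near the glass transition in three dimensions \cite{Janus1,Janus2}. We know of no earlier proof of color order for centered couplings on a transitive graph of finite dimension. The closest rigorous result is the mean-field theorem of \cite{Mourrat}.

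For fixed $\Lambda$ and constant $\Delta$, the model \eqref{e.model} is a mean-field vector spin glass, to which \cite{CHI} applies. However, mean-field formulas and Kac limits \cite{FT} determine the free energy only up to $o(N)$ per block. At fixed $N$ this error is of the order of the volume, and it hides the cost of a domain wall. For ferromagnets, one gets around this by using the stability of each mean-field phase under changes of boundary condition \cite{CP,BZ}. No such stability is available for a spin glass at low temperature.

We proceed differently. When the couplings across a contour are removed, the colors on each side can be permuted separately. Aligned and misaligned labels then have \emph{exactly} the same partition function, so the bulk never needs to be estimated. We next switch these couplings back on. The free energy grows at a rate proportional to the number of pairs of spins across the contour that agree in one replica and disagree in another.

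If the labels are misaligned, few pairs agree at all, and their density is $O(1/D)$. If the labels are aligned, the density is at least of order $1/\beta$. Indeed, each block has extensive energy, and by integration by parts this forces a fraction of order $1/\beta$ of its spins to leave the dominant color from one replica to the next. This holds whatever the rest of the system does. Since $\beta\ll D$, alignment wins.

Several ingredients are classical. The relation between energy and overlap goes back at least to \cite{ALR}. Peierls arguments were combined with Gaussian concentration for the random field Ising model in \cite{FFS,DZ}. Here the symmetry holds for each realization of the disorder, so only the couplings near the contour contribute to the fluctuations, and $d=2$ is allowed. Proposition~\ref{p.intersect} is in the spirit of Talagrand's theorem on the positivity of the overlap in an external field \cite{Tal}, with the row sums of the couplings playing the role of the field.

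\begin{remark}
Permutation invariance can also fail for the nonconvex models of \cite{Issa}, despite the self-overlap correction. In the notation of that paper, take $\xi(x_1,x_2)=x_1x_2$ and $P_1=\pi\otimes\pi$, where $\pi$ gives mass $1/2$ to $0$ and mass $1/4$ to each of $\pm1/2$. Restricting the first species to be zero gives $\overline F_N(t)\leq\log2$. At a constant path $p$, the functional in \cite[Theorem~1.5]{Issa} equals
\[
-2\,\E\log\int e^{\sqrt{2p}\,zs-ps^2}\,\mathrm d\pi(s)-\frac{p^2}{t},
\]
with $z$ a standard Gaussian. This tends to $2\log2$ when $t\to+\infty$ and then $p\to+\infty$. Hence the differentiability hypothesis of that theorem fails for this model.
\end{remark}

\subsection{Organization of the paper}

In Section~\ref{s.block} we describe a single block when $\beta$ is of order $\log D$. In Section~\ref{s.tension}, which is independent of Section~\ref{s.block}, we bound the probability of a given contour. In Section~\ref{s.peierls} we sum over contours and prove both theorems.

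We use Gaussian concentration in the following form. Let $(X_k)$ be a finite, not necessarily centered, Gaussian family with variances at most $v$. If $F$ is $\max_kX_k$ or $\log\sum_ke^{X_k}$, then for $r\geq0$ and for each choice of sign,
\begin{equation}\label{e.conc}
\P\big(\pm(F-\E F)\geq r\big)\leq e^{-r^2/(2v)}.
\end{equation}
We say that an event is \emph{overwhelming} if its probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$.

\section{The mean-field model with many colors}\label{s.block}

Let $W$ be the symmetric matrix with zero diagonal and entries $W_{ij}=g_{ij}/\sqrt N$ for $i<j$. We recall that $\|W\|\to2$ in $L^1$, and that $\{\|W\|\leq3\}$ is overwhelming. For $A\subseteq[N]$, we put
\[
h(A)=\tfrac12\1_A\cdot W\1_A,\qquad\text{so that}\qquad H_N(\sigma)=\sum_{a=1}^Dh(\sigma^{-1}(a)).
\]

\subsection{The best color class}

The free energy of the Sherrington--Kirkpatrick model converges for every bounded spin distribution \cite{PanGen}. With spins in $\{0,1\}$, this says that $N^{-1}\E\log\sum_Ae^{b(h(A)-\theta|A|)}$ converges for all $b>0$ and $\theta\geq0$. After division by $b$, this quantity is within $(\log2)/b$ of the corresponding maximum. Therefore the limit
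\[
\varphi(\theta)=\lim_{N\to+\infty}\frac1N\E\max_{A\subseteq[N]}\big\{h(A)-\theta|A|\big\}
\]
exists. The function $\varphi$ is nonnegative, nonincreasing and Lipschitz. Since $h(A)\leq\|W\||A|/2$, we have $\varphi(1)=0$. We also have $\varphi(0)>0$. To see this, take for $A$ the first half $A_0$ of $[N]$, together with the indices $i\notin A_0$ such that $\sum_{j\in A_0}W_{ij}>0$. We can thus define
\begin{equation}\label{e.theta}
\theta_*=\min\{\theta\geq0\mid\varphi(\theta)=0\}\in(0,1].
\end{equation}
The function $\omega(u)=2\sqrt{u\log(e/u)}$ is increasing on $[0,1]$. We fix once and for all $\alpha\in(0,1/2)$ such that $\omega(\alpha)\leq\theta_*/8$.

The next proposition says that there is no room for two nearly optimal color classes.

\begin{proposition}\label{p.intersect}
There is $\eta\in(0,\alpha\theta_*/8]$ such that the following event is overwhelming: any two sets $A\subseteq[N]$ satisfying
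\begin{equation}\label{e.nearopt}
|A|\geq\alpha N\quad\text{and}\quad h(A)\geq\theta_*|A|-2\eta N
\end{equation}
intersect.
\end{proposition}

\begin{proof}
Let $T=\{1,\dots,\lfloor\alpha N/2\rfloor\}$ and $V=[N]\setminus T$. For $i\in T$, let $m_i=|V|^{-1}\sum_{j\in V}W_{ij}$, and define
\[
U=\{i\in T\mid Nm_i\geq26/\alpha\}.
\]
The variables $Nm_i$ are independent centered Gaussians with variance at least $1$. So there is an absolute constant $p>0$ such that $\{|U|\geq pN\}$ is overwhelming. For $S\subseteq U$, we set
\[
M(S)=\max\big\{h(A)-\theta_*|A|\ \big|\ A\cap S=\emptyset,\ |A\cap V|\geq\alpha N/2\big\}.
\]

We condition first on $(m_i)_{i\in T}$, which determines $U$, and then on the entries $W_{ij}$ with $i,j\notin U$. Let $\E'$ be the resulting conditional expectation. The remaining randomness consists of the vectors $(W_{ij}-m_i)_{j\in V}$ for $i\in U$, and of the entries $W_{ij}$ for pairs $\{i,j\}\subseteq T$ that meet $U$. These are independent centered Gaussians, with covariance at most $N^{-1}$ times the identity. In particular, each $h(A)$ has conditional variance at most $|U|$.

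\medskip
\noindent\emph{Step 1.} We show that $\E'M(\emptyset)\geq\E'M(S)+12|S|$ for every $S\subseteq U$.

Let $A$ be the first maximizer in the definition of $M(S)$, for some fixed ordering of the subsets. It does not depend on the rows of $W$ indexed by $S$. Hence
\[
\E'\big[h(A\cup S)-h(A)\big]=\E'\sum_{i\in S}m_i|A\cap V|\geq13|S|.
\]
The set $A\cup S$ is allowed in the definition of $M(\emptyset)$, and $\theta_*\leq1$. This concludes Step 1.

\medskip
\noindent\emph{Step 2.} We show that, on an overwhelming event, $M(S)\leq-pN$ for every $S\subseteq U$ with $|S|\geq|U|/2$.

By \eqref{e.conc} and a union bound, outside an event of conditional probability at most $2^{|U|}\cdot2e^{-2|U|}\leq2e^{-|U|}$, we have
\[
|M(S)-\E'M(S)|\leq2|U|\quad\text{for every }S\subseteq U.
\]
Together with Step 1, this gives $M(S)\leq M(\emptyset)-2|U|$ whenever $|S|\geq|U|/2$. Since $\varphi(\theta_*)=0$, the event $\{M(\emptyset)\leq pN\}$ is overwhelming by \eqref{e.conc}. So is $\{|U|\geq pN\}$, and Step 2 follows.

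\medskip
\noindent\emph{Step 3.} Conclusion.

Consider two disjoint sets with at least $\alpha N$ elements each. One of them, say $A$, misses at least half of $U$, and it satisfies $|A\cap V|\geq\alpha N/2$. By Step 2, $h(A)-\theta_*|A|\leq-pN$. This contradicts \eqref{e.nearopt} if $\eta=\min\{p/3,\alpha\theta_*/8\}$.
\end{proof}

\subsection{Typical configurations}

\begin{proposition}\label{p.block}
Let $\theta>\theta_*-\eta$ with $\theta\neq\theta_*$, let $D\geq D_0(\theta)$, and let $\beta=(\log D)/\theta$. There is $c_0>0$ such that the following holds for all large $N$.
\begin{enumerate}
\item If $\theta>\theta_*$, then $\E\,G_N(\max_a\rho_a>10/D)\leq e^{-c_0N}$.
\item If $\theta<\theta_*$, then $\E\,G_N(\sigma\text{ is not ordered})\leq e^{-c_0N}$, where the parameters in \eqref{e.ordered} are $\alpha$, $\delta=10/D$ and $\varepsilon=\alpha\theta_*/2$.
\end{enumerate}
\end{proposition}

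\begin{proof}
If $|A|=uN>0$, then $h(A)$ has variance at most $Nu^2/2$. There are at most $e^{Nu\log(e/u)}=e^{N\omega(u)^2/4}$ such sets. A union bound shows that, with probability at least $1-2Ne^{-N/D^4}$,
\begin{equation}\label{e.small}
|h(A)|\leq|A|\,\omega(|A|/N)+N/D^2\quad\text{for every }A\subseteq[N].
\end{equation}
We work on the overwhelming event where $\|W\|\leq3$, where \eqref{e.small} and the conclusion of Proposition~\ref{p.intersect} hold, and where
\begin{align}
\max_A\{h(A)-\theta_*|A|\}&\leq(\theta-\theta_*)\alpha N/2&&\text{if }\theta>\theta_*,\label{e.above}\\
\max_A\{h(A)-\theta|A|\}&\geq\varphi(\theta)N/2&&\text{if }\theta<\theta_*.\label{e.below}
\end{align}
We call a set of configurations \emph{negligible} if its $G_N$-measure is exponentially small in $N$, uniformly on this event.

\medskip
\noindent\emph{Step 1.} We show that for every color $a$ and every $A\subseteq[N]$,
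\begin{equation}\label{e.melt}
G_N\big(\sigma^{-1}(a)=A\big)\leq\exp\Big(\beta\big(h(A)-\theta|A|\big)+\frac{5\beta}D\sqrt{|A|N}\Big).
\end{equation}

Let $\sigma$ be such that $\sigma^{-1}(a)=A$. Let $\sigma'$ be obtained from $\sigma$ by giving independent uniform colors to the indices in $A$. The mean value of $H_N(\sigma')$ is
\[
H_N(\sigma)-h(A)+\frac{h(A)+\1_A\cdot W\1_{A^c}}D\geq H_N(\sigma)-h(A)-\frac5D\sqrt{|A|N}.
\]
By Jensen's inequality, the total weight of the $D^{|A|}=e^{\beta\theta|A|}$ possible recolorings is at least $e^{\beta H_N(\sigma)}$ divided by the right-hand side of \eqref{e.melt}. Distinct configurations $\sigma$ differ outside $A$, so they have disjoint sets of recolorings. Summing over $\sigma$ gives \eqref{e.melt}.

\medskip
\noindent\emph{Step 2.} We show that the configurations with $\rho_a\in[10/D,\alpha]$ for some $a$ are negligible.

Let $u\in[10/D,\alpha]$ with $uN$ an integer. We sum \eqref{e.melt} over the sets of size $uN$ and use \eqref{e.small}. Since $1/(D^2u)+5/(D\sqrt u)\leq2/\sqrt D$, we get
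\[
G_N(\rho_a=u)\leq\exp\Big(-uN\Big[\log\frac{Du}e-\beta\omega(u)-\frac{2\beta}{\sqrt D}\Big]\Big).
\]
We check that the bracket is at least $1$ when $D$ is large. If $u\geq D^{-1/2}$, its first term is at least $\frac12\log D-1$, while $\beta\omega(u)\leq\frac14\log D$ because $\theta\geq\theta_*/2$. If $u\leq D^{-1/2}$, its first term is at least $\log(10/e)>1.3$, and the other two tend to $0$ uniformly as $D\to+\infty$. The total measure is therefore at most $DNe^{-10N/D}$.

\medskip
\noindent\emph{Step 3.} We show that, outside a negligible set, the number of colors with density at least $\alpha$ is zero if $\theta>\theta_*$, and at most one if $\theta<\theta_*$.

Fix $\kappa>0$. By \eqref{e.melt}, the configurations having a color class $A$ with $h(A)-\theta|A|\leq-\kappa N$ have measure at most $D2^Ne^{-\beta N(\kappa-5/D)}$. They are negligible when $D$ is large.

If $\theta>\theta_*$, we take $\kappa=(\theta-\theta_*)\alpha/2$. By \eqref{e.above}, every set with $|A|\geq\alpha N$ is then excluded. With Step 2, this proves (1).

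If $\theta<\theta_*$, we take $\kappa=\eta$. Outside a negligible set, every class with $|A|\geq\alpha N$ then satisfies \eqref{e.nearopt}. Color classes are disjoint, so Proposition~\ref{p.intersect} allows at most one such class.

\medskip
\noindent\emph{Step 4.} We prove (2).

Let $r_D=\omega(10/D)+1/D$, which tends to $0$ as $D\to+\infty$. By \eqref{e.small}, the classes of density at most $10/D$ contribute at most $r_DN$ to the energy in absolute value. So the configurations having only such classes have total weight at most $D^Ne^{\beta r_DN}$.

Now let $A$ be a maximizer in \eqref{e.below}. Give color $1$ to $A$, and independent uniform colors to the other indices. As in Step 1, Jensen's inequality yields
\[
\sum_\sigma e^{\beta H_N(\sigma)}\geq D^{N-|A|}e^{\beta(h(A)-5N/D)}\geq D^Ne^{\beta N(\varphi(\theta)/2-5/D)}.
\]
Since $\varphi(\theta)>0$, the configurations with only small classes are negligible for large $D$.

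Thus, outside a negligible set, exactly one class has density at least $\alpha$, this class satisfies \eqref{e.nearopt}, and all the other densities are at most $10/D$. For such a configuration and large $D$,
\[
H_N(\sigma)\geq(\alpha\theta_*-2\eta-r_D)N\geq\alpha\theta_*N/2.\qedhere
\]
\end{proof}

\section{The cost of a contour}\label{s.tension}

In this section $d$, $D$ and $\beta$ are fixed. The symbol $o(1)$ denotes a deterministic quantity that tends to $0$ as $N\to+\infty$. It may depend on the fixed parameters and on the sequence of matrices $\Delta$. It never depends on the cube, the contour, the interpolation parameter $s$, or the couplings on which we condition.

\subsection{Removing the couplings across a contour}

For $\Gamma\subseteq E(\Lambda)$, let $V(\Gamma)$ be the set of endpoints of the edges of $\Gamma$. We write $\Lambda\setminus\Gamma$ for the graph obtained by deleting these edges.

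\begin{definition}\label{d.adm}
A map $t:V(\Gamma)\to[D]$ is \emph{admissible} if $t_x\neq t_y$ for every $xy\in\Gamma$, and if $t_x=t_y$ whenever $x,y\in V(\Gamma)$ are connected in $\Lambda\setminus\Gamma$.
\end{definition}

For $s\in[0,1]$, let $H_s$ be the Hamiltonian \eqref{e.model} in which $K^{xy}$ is replaced by $\sqrt s\,K^{xy}$ for each $xy\in\Gamma$. For any map $t:V(\Gamma)\to[D]$, we set
\[
Z_s(t)=\sum_\sigma\1\{\ell(\sigma^x)=t_x\text{ for all }x\in V(\Gamma)\}\,e^{\beta H_s(\sigma)}.
\]
The constraint does not depend on the disorder. We write $\langle\cdot\rangle_{s,t}$ for the associated Gibbs average, and $\sigma,\tau$ for two independent replicas.

Let $\underline1$ be the constant map equal to $1$. If $t$ is admissible, then
\begin{equation}\label{e.symmetry}
Z_0(t)=Z_0(\underline1).
\end{equation}
Indeed, on each component of $\Lambda\setminus\Gamma$ that meets $V(\Gamma)$, the map $t$ takes a single value, and we exchange this color with the color $1$ in the whole component. This bijection preserves $H_0$ and sends one constraint to the other.

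\subsection{A block in an arbitrary environment}

Let $G^x$ be the Gibbs measure of $H^x$ alone. Let $\E_x$ denote the expectation over $H^x$ and the $K^{xy}$ for $y$ adjacent to $x$, all the other couplings being fixed.

\begin{lemma}\label{l.env}
Let $\mathcal B\subseteq[D]^N$ be a random set that depends only on $H^x$ and is invariant under permutations of the colors. Assume that $\E\,G^x(\mathcal B)\leq e^{-c_0N}$ for large $N$. There are $\gamma_0,c_1>0$, depending only on $d,D,\beta,c_0$, such that the following holds if $\Delta$ has density $\gamma\leq\gamma_0$. For all large $N$, uniformly in $\Lambda,\Gamma,s,t$ and in the other couplings,
\[
\E_x\big\langle\1\{\sigma^x\in\mathcal B\}\big\rangle_{s,t}\leq e^{-c_1N}.
\]
\end{lemma}

The choice $\Gamma=\emptyset$ is allowed, and gives the same bound for $\langle\cdot\rangle_\Lambda$.

\begin{proof}
By \eqref{e.density}, $K^{xy}(\sigma)$ has variance at most $2\gamma N$ when $N$ is large. If $\gamma_0$ is small enough, we therefore have
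\[
\P\big(\max_\sigma|K^{xy}(\sigma)|>\gamma^{1/4}N\big)\leq2D^{2N}e^{-N/(4\sqrt\gamma)}\leq e^{-N}.
\]
Suppose that this event occurs for none of the edges at $x$. Given the other blocks and given $\ell(\sigma^x)=a$, the law of $\sigma^x$ is then $G^x(\,\cdot\mid\ell=a)$ tilted by $e^f$, for some function with $|f|\leq2d\beta\gamma^{1/4}N$. By color symmetry, $G^x(\mathcal B\mid\ell=a)=G^x(\mathcal B)$. It follows that
\[
\E_x\big\langle\1\{\sigma^x\in\mathcal B\}\big\rangle_{s,t}\leq2de^{-N}+e^{4d\beta\gamma^{1/4}N}e^{-c_0N}.
\]
It suffices to require that $4d\beta\gamma_0^{1/4}\leq c_0/2$.
\end{proof}

\subsection{The interpolation}

For the rest of this section, we assume the hypotheses of Theorem~\ref{t.criterion}. We take $\gamma_0\leq1/(8d)$ small enough for Lemma~\ref{l.env} to apply to the set of configurations that are not ordered. Let $\E_\Gamma$ denote the expectation over the $H^x$ with $x\in V(\Gamma)$ and over the $K^{xy}$ with an endpoint in $V(\Gamma)$.

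\begin{proposition}\label{p.tension}
For all large $N$, for every cube $\Lambda$, every $\Gamma\subseteq E(\Lambda)$, every admissible $t$, and all values of the couplings not integrated by $\E_\Gamma$, we have
\[
\E_\Gamma\log Z_1(\underline1)-\E_\Gamma\log Z_1(t)\geq\frac{\alpha\varepsilon\beta\gamma}{10}N|\Gamma|.
\]
\end{proposition}

\begin{proof}
For $xy\in\Gamma$, we define
\[
Q_{xy}=\frac1{N^2}\sum_{i,j=1}^N\Delta_{ij}\1\{\sigma^x_i=\sigma^y_j,\ \tau^x_i\neq\tau^y_j\}\in[0,1].
\]
For any map $t'$ and any $s\in(0,1)$, Gaussian integration by parts gives
\begin{equation}\label{e.derivative}
\frac{\mathrm d}{\mathrm ds}\E_\Gamma\log Z_s(t')=\frac{\beta^2N}2\sum_{xy\in\Gamma}\E_\Gamma\langle Q_{xy}\rangle_{s,t'}.
\end{equation}
Fix $xy\in\Gamma$. By Lemma~\ref{l.env}, the four blocks $\sigma^x,\sigma^y,\tau^x,\tau^y$ are ordered with probability $1-o(1)$ under $\E_\Gamma\langle\cdot\rangle_{s,t'}$.

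\medskip
\noindent\emph{Step 1.} We show that for large $N$,
\begin{equation}\label{e.mis}
\E_\Gamma\langle Q_{xy}\rangle_{s,t}\leq\frac14\cdot\frac{\alpha\varepsilon\gamma}\beta.
\end{equation}

We drop the condition on $\tau$ and apply \eqref{e.density} once for each color. This gives
\[
Q_{xy}\leq\gamma\sum_{a=1}^D\rho_a(\sigma^x)\rho_a(\sigma^y)+o(1).
\]
Assume that $\sigma^x$ and $\sigma^y$ are ordered. Their labels differ, so in each term one of the two factors is at most $\delta$. The sum is then at most $2\delta$, and $2\delta\leq\alpha\varepsilon/(5\beta)$ by \eqref{e.criterion}. This proves \eqref{e.mis}.

\medskip
\noindent\emph{Step 2.} Let $u=N^{-1}\#\{i\mid\sigma^x_i=1,\ \tau^x_i\neq1\}$. We show that
\begin{equation}\label{e.move}
\E_\Gamma\langle u\rangle_{s,\underline1}\geq\frac{19}{20}\cdot\frac\varepsilon\beta-o(1).
\end{equation}

An ordered block has energy at least $\varepsilon N$. In addition, $\E\max|H^x|^2\leq CN^2$, where $C$ depends only on $D$. By the Cauchy--Schwarz inequality, the blocks that are not ordered contribute $o(N)$ to the mean energy. Hence
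\[
\E_\Gamma\langle H^x(\sigma^x)\rangle_{s,\underline1}\geq(\varepsilon-o(1))N.
\]
On the other hand, integration by parts in the couplings of $H^x$ gives
\[
\E_\Gamma\langle H^x(\sigma^x)\rangle_{s,\underline1}=\frac{\beta N}2\E_\Gamma\langle P\rangle_{s,\underline1},\qquad P=\frac1{N^2}\#\{(i,j)\mid\sigma^x_i=\sigma^x_j,\ \tau^x_i\neq\tau^x_j\}.
\]
Consider a pair counted by $P$. If its common color in $\sigma^x$ is $1$, then $i$ or $j$ is counted by $u$, so there are at most $2uN^2$ such pairs. If $\sigma^x$ is ordered, the number of the other pairs is at most $N^2\sum_{b\neq1}\rho_b(\sigma^x)^2\leq\delta N^2$. Thus $P\leq2u+\delta$ with probability $1-o(1)$, and $P\leq1$ always. We obtain
\[
\varepsilon\leq\beta\,\E_\Gamma\langle u\rangle_{s,\underline1}+\frac{\beta\delta}2+o(1).
\]
Since $\beta\delta\leq\varepsilon/10$, this concludes Step 2.

\medskip
\noindent\emph{Step 3.} We show that for large $N$,
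\begin{equation}\label{e.al}
\E_\Gamma\langle Q_{xy}\rangle_{s,\underline1}\geq\frac9{20}\cdot\frac{\alpha\varepsilon\gamma}\beta.
\end{equation}

For each color $b\neq1$, we set
\[
I_b=\{i\mid\sigma^x_i=1,\ \tau^x_i=b\},\qquad J_b=\{j\mid\sigma^y_j=1,\ \tau^y_j\neq b\}.
\]
The rectangles $I_b\times J_b$ are disjoint, and each of their elements is counted in $Q_{xy}$. We have $\sum_{b\neq1}|I_b|=uN$. If $\sigma^y$ and $\tau^y$ are ordered, then $|J_b|\geq(\alpha-\delta)N\geq\alpha N/2$, because both have label $1$. In this case \eqref{e.density} gives $Q_{xy}\geq\alpha\gamma u/2-o(1)$. Taking expectations and using \eqref{e.move}, we obtain \eqref{e.al}, since $19/40>9/20$.

\medskip
\noindent\emph{Step 4.} Conclusion.

By \eqref{e.derivative}, \eqref{e.mis} and \eqref{e.al}, the derivative of $s\mapsto\E_\Gamma\log Z_s(\underline1)-\E_\Gamma\log Z_s(t)$ is at least
\[
\frac{\beta^2N}2\,|\Gamma|\,\frac{\alpha\varepsilon\gamma}{5\beta}=\frac{\alpha\varepsilon\beta\gamma}{10}N|\Gamma|.
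\]
This function is continuous on $[0,1]$, and it vanishes at $s=0$ by \eqref{e.symmetry}.
\end{proof}

Proposition~\ref{p.tension} holds for all values of the distant couplings. We therefore only have to control the fluctuations produced near $\Gamma$.

\begin{proposition}\label{p.contour}
There is $c_2>0$ such that for all large $N$, for every cube $\Lambda$, every nonempty $\Gamma\subseteq E(\Lambda)$ and every admissible $t$,
\[
\E\big\langle\1\{\ell(\sigma^x)=t_x\text{ for all }x\in V(\Gamma)\}\big\rangle_\Lambda\leq3e^{-c_2N|\Gamma|}.
\]
\end{proposition}

\begin{proof}
Let $n=|\Gamma|$ and $\lambda=\alpha\varepsilon\beta\gamma/30$. The expectation $\E_\Gamma$ involves at most $2n$ blocks and $4dn$ edges. Given the other couplings, the variance of $\beta H_\Lambda(\sigma)$ is thus at most
\[
\beta^2\big(2n\cdot N/2+4dn\cdot2\gamma N\big)\leq2\beta^2Nn.
\]
By \eqref{e.conc}, outside an event of probability at most $2e^{-\lambda^2Nn/(4\beta^2)}$, we have both
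\[
\log Z_1(\underline1)\geq\E_\Gamma\log Z_1(\underline1)-\lambda Nn\quad\text{and}\quad\log Z_1(t)\leq\E_\Gamma\log Z_1(t)+\lambda Nn.
\]
Proposition~\ref{p.tension} then gives $Z_1(t)/Z_1(\underline1)\leq e^{-\lambda Nn}$. The Gibbs probability in the statement is at most $\min\{1,Z_1(t)/Z_1(\underline1)\}$, and the result follows.
\end{proof}

\section{The Peierls argument}\label{s.peierls}

\subsection{Contours}

We say that two edges are adjacent if they are sides of a common unit square of $\Lambda$. Connectedness of sets of edges refers to this relation. The next lemma is a form of the standard contour decomposition for the Potts model.

\begin{lemma}\label{l.geometry}
Let $\Lambda$ be a cube and let $x,y\in\Lambda$.
\begin{enumerate}
\item If $k:\Lambda\to[D]$ satisfies $k_x\neq k_y$, then there is a connected set $\Gamma\subseteq E(\Lambda)$ that separates $x$ from $y$ and such that the restriction of $k$ to $V(\Gamma)$ is admissible.
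\item There are at most $C^n$ connected sets of $n$ edges that separate $x$ from $y$, where $C$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_D$ be the canonical basis of $\R^D$, and put $f(z)=e_{k_z}$. Let $\Gamma$ be a connected component of $\{zw\in E(\Lambda)\mid k_z\neq k_w\}$. On oriented edges, we consider the function
\[
(z,w)\mapsto(f(w)-f(z))\1_{\{zw\in\Gamma\}}.
\]
On a unit square with a side in $\Gamma$, this function coincides with the gradient of $f$. On any other unit square, it vanishes. Its circulation around every unit square is therefore zero. Since $\Lambda$ is a cube, it is the gradient of some $f_\Gamma:\Lambda\to\R^D$.

The function $f_\Gamma$ is constant on each component of $\Lambda\setminus\Gamma$. The difference $f-f_\Gamma$ is constant on each square with a side in $\Gamma$, and hence on $V(\Gamma)$, because $\Gamma$ is connected. Together these two facts show that $k$ is admissible on $V(\Gamma)$.

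The sum of the $f_\Gamma$ over all components $\Gamma$ differs from $f$ by a constant. As $f(x)\neq f(y)$, some component satisfies $f_\Gamma(x)\neq f_\Gamma(y)$. This component separates $x$ from $y$, which proves (1).

Now let $\Gamma$ be a connected set of $n$ edges that separates $x$ from $y$. The set $V(\Gamma)$ is contained in a box $B\subseteq\Lambda$ of $\ell^\infty$-diameter at most $n$. If the diameter of $\Lambda$ exceeds $n$, the vertices outside $B$ form a connected subgraph, because $d\geq2$. This subgraph contains no edge of $\Gamma$, so $x$ or $y$ lies in $B$. In all cases, then, $V(\Gamma)$ is within distance $n$ of $x$ or of $y$. The adjacency relation on edges has bounded degree, so the number of connected sets of $n$ edges containing a given edge is at most exponential in $n$. This proves (2).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
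\emph{Step 1.} We prove \eqref{e.lro}.

We apply Lemma~\ref{l.geometry} to $k_z=\ell(\sigma^z)$. A set of $n$ edges has at most $D^{2n}$ admissible maps. By Proposition~\ref{p.contour},
\[
\E\big\langle\1\{\ell(\sigma^x)\neq\ell(\sigma^y)\}\big\rangle_\Lambda\leq3\sum_{n\geq1}\big(CD^2e^{-c_2N}\big)^n.
\]
For large $N$, this is at most $e^{-c_2N/2}$, uniformly in $\Lambda$, $x$ and $y$. By Lemma~\ref{l.env} with $\Gamma=\emptyset$, each of the two blocks is ordered with probability at least $1-e^{-c_1N}$. This concludes Step 1.

\medskip
\noindent\emph{Step 2.} We construct the Gibbs measures.

We enlarge $N_0$ so that the right-hand side of \eqref{e.lro} is at least $3/4$. Let $\Lambda_r=\{-r,\dots,r\}^d$. Let $p_r$ be the maximum, over all boundary conditions outside $\Lambda_r$, of the Gibbs probability in $\Lambda_r$ of the event $\{\ell(\sigma^0)=1\}$. The sequence $(p_r)$ is nonincreasing. By compactness, its limit $p$ is the probability of this event under some infinite-volume Gibbs measure.

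Let $z$ be a corner of $\Lambda_{r+1}$. Inside $\Lambda_r$, the measure $\langle\cdot\rangle_{\Lambda_{r+1}}$ conditioned on $\ell(\sigma^z)=1$ is a mixture of Gibbs distributions with boundary conditions. By color symmetry, it follows that
\[
p_r\geq\big\langle\1\{\ell(\sigma^0)=\ell(\sigma^z)\}\big\rangle_{\Lambda_{r+1}}.
\]
Step 1 gives $\E p\geq3/4$, so the event $\{p>1/2\}$ has positive probability. The couplings are ergodic under translations, and therefore some translate of this event occurs almost surely.

Almost surely, there are thus a site $x$ and a Gibbs measure $\mu$ with $\mu(\ell(\sigma^x)=1)>1/2$. Exchanging the colors $1$ and $a$ gives a Gibbs measure $\mu^a$ with $\mu^a(\ell(\sigma^x)=a)>1/2$. The measures $\mu^1,\dots,\mu^D$ are distinct, and none of them is invariant under all permutations of the colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We take $\alpha$ and $\eta$ as in Section~\ref{s.block}. Part (1) follows from Proposition~\ref{p.block}(1) and Lemma~\ref{l.env}, applied with $\Gamma=\emptyset$ and $\mathcal B=\{\max_a\rho_a>10/D\}$.

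For part (2), Proposition~\ref{p.block}(2) provides the mean-field hypothesis of Theorem~\ref{t.criterion}, with $\delta=10/D$ and $\varepsilon=\alpha\theta_*/2$. Condition \eqref{e.criterion} becomes
\[
\frac{10}D\leq\min\Big\{\frac\alpha2,\frac{\alpha^2\theta_*\theta}{20\log D}\Big\},
\]
which holds for large $D$. Theorem~\ref{t.criterion} then gives both conclusions.
\end{proof}

\end{document}
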